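\documentclass[preprint,11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tn}{\tilde{\nu}}

\begin{document}
\begin{frontmatter}
\title{Sharp min-max estimates and sign-changing solutions for non-symmetric subelliptic Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem $-\triangle_X u=h(x,u)$, $u\in H^1_{X,0}(\Omega)$, where $X$ is a system of H\"ormander vector fields, $\Omega$ is an arbitrary bounded open set, and $h$ is superlinear, subcritical and odd up to lower order terms. Chen, Chen, Li and Liao obtained infinitely many sign-changing solutions under either of two incomparable conditions, one coming from Dirichlet eigenvalues and the other from Morse indices. We prove the same conclusion under a single condition which follows from each of them and is in general strictly weaker than both. We also remove their sign conditions, and we require only $h(x,u)=O(u)$ at $u=0$. The main step is a lower bound for the min-max values in terms of optimal partition energies, with a matching upper bound for nonlinearities of power type. It improves the eigenvalue bound for the $k$-th min-max value by a factor $k$. The proof combines coverings by subunit balls of equal energy with a thresholding argument, and uses no Morse theory.
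\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

Let $W\subset\R^n$ $(n\ge2)$ be an open domain carrying real smooth vector fields $X=(X_1,\dots,X_m)$ whose iterated commutators span $\R^n$ at every point (H\"ormander's condition \cite{Ho}). Put $\triangle_X=-\sum_{i=1}^mX_i^*X_i$ and fix a non-empty bounded open set $\Omega\subset\subset W$. We write $\tn$ for the generalized M\'etivier index of $\Omega$ (see Section \ref{S2}) and assume $\tn\ge3$.

This paper deals with sign-changing solutions of
\begin{equation}\label{P}
\begin{cases}
-\triangle_Xu=h(x,u)&\text{in }\Omega,\\
u\in H^1_{X,0}(\Omega).
\end{cases}
\end{equation}
Here $h(x,\xi)$ is measurable in $x$ and continuous in $\xi$, and $H(x,\xi)=\int_0^\xi h(x,v)\,dv$. We impose the following conditions for all $(x,\xi)\in\Omega\times\R$.
\begin{enumerate}
\item[$(h1)$] $|h(x,\xi)|\le C(|\xi|+|\xi|^{p-1})$ for some $2<p<2^*_{\tn}:=\frac{2\tn}{\tn-2}$.
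\item[$(h2)$] $\xi h(x,\xi)\ge\theta H(x,\xi)-C$ and $H(x,\xi)\ge C^{-1}|\xi|^\mu-C$ for some $\theta>2$ and $2<\mu\le p$.
\item[$(h3)$] $|H(x,\xi)-H(x,-\xi)|\le C(1+|\xi|^s)$ for some $0\le s<\mu$.
\end{enumerate}
The weak solutions of \eqref{P} are the critical points of
\[
E(u)=\frac12\int_\Omega|Xu|^2dx-\int_\Omega H(x,u)\,dx .
\]
Throughout the paper we set
\[
q:=\frac{2p}{p-2},\qquad\text{so that}\qquad \frac1q=\frac12-\frac1p\quad\text{and}\quad q>\tn .
\]

The standard example is $h=f+g$, where $f\in C(\overline\Omega\times\R)$ is odd in $\xi$, $|f|\le C(1+|\xi|^{p-1})$, the primitive $F$ of $f$ satisfies $0<\mu F\le \xi f$ for large $|\xi|$, and $|g|\le C(1+|\xi|^\sigma)$ with $0\le\sigma<\mu-1$. If $h=O(\xi)$ at $\xi=0$, uniformly in $x$, then $(h1)$--$(h3)$ hold with any $\theta\in(2,\mu)$ and with
\[
s=\sigma+1 .
\]

For the Laplacian, the study of such perturbations from symmetry goes back to Struwe \cite{St}, Bahri--Berestycki \cite{BB} and Rabinowitz \cite{Ra82,Ra86}. By means of Morse index estimates, Bahri--Lions \cite{BL} and Tanaka \cite{Ta} found infinitely many solutions in the range
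\begin{equation}\label{BL}
\frac{2p}{n(p-2)}>\frac{\mu}{\mu-s}.
\end{equation}
Sign-changing solutions were constructed by Schechter--Zou \cite{SZ} in a smaller range, and by Ramos--Tavares--Zou \cite{RTZ} in the range \eqref{BL}. Two recent works on the Laplacian go beyond \eqref{BL}. Molle--Passaseo \cite{MP} treat a forced power nonlinearity on suitable domains. The preprint of Li--Li \cite{LL} announces infinitely many solutions for $C^1$ nonlinearities without symmetry, and does not address their sign. Neither work concerns degenerate operators, and neither is used here.

For general H\"ormander operators, the best results known to us are those of Chen--Chen--Li--Liao \cite{CCLL1,CCLL2}; earlier contributions are surveyed in \cite{CCLL1}. Let $\lambda_k$ be the $k$-th Dirichlet eigenvalue of $-\triangle_X$ on $\Omega$, and consider the bound
\[
\lambda_k\ge ck^{\frac2\vartheta}(\ln k)^{-\kappa}\quad\text{for large }k,\leqno(L)
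\]
where $n\le\vartheta\le\tn$ and $\kappa\ge0$. For many non-equiregular systems it holds with $\vartheta<\tn$, see \cite{CCL1}. The paper \cite{CCLL2} treats the standard example under the additional assumptions $\xi f\ge0$, $\xi g\ge0$ and $f,g=o(\xi)$ at $\xi=0$. It produces an unbounded sequence of sign-changing solutions if $(L)$ holds and
\[
\frac{2p}{\vartheta(p-2)}-\frac{\tn}{\vartheta}>\frac{\mu}{\mu-s},\leqno(A1)
\]
or if
\[
\frac{2p}{\tn(p-2)}>\frac{\mu}{\mu-s}.\leqno(A2)
\]
These conditions come from two lower bounds for the $k$-th min-max value, of orders $\lambda_k^{(q-\tn)/2}$ and $k^{q/\tn}$ respectively. Neither bound dominates the other. This raises a question: \emph{what is the true growth of the min-max values, and which range of exponents does it give?}

We answer it in terms of the \emph{partition energies}
\begin{equation}\label{ek}
e_k:=\inf\left\{\max_{1\le i\le k}\left(\frac{\|Xv_i\|_{L^2(\Omega)}}{\|v_i\|_{L^p(\Omega)}}\right)^{q}:\ v_i\in H^1_{X,0}(\Omega)\setminus\{0\},\ v_iv_j=0\text{ a.e. for }i\ne j\right\}.
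\end{equation}
Up to a constant factor, $e_k$ is the lowest level below which the ground state energies of $k$ disjoint parts of $\Omega$ can all be kept, for the nonlinearity $|u|^{p-2}u$. Related partition problems for the Laplacian appear in \cite{CTV}. Our main result is the following.

\begin{theorem}\label{T1}
Assume $(h1)$--$(h3)$ and
\[
\limsup_{k\to\infty}\,k^{-\frac{s}{\mu-s}}\,e_k=+\infty.\leqno(B)
\]
Then \eqref{P} has sign-changing weak solutions $u_j$ with $E(u_j)\to+\infty$ and $\|Xu_j\|_{L^2(\Omega)}\to+\infty$.
\end{theorem}

Condition $(B)$ can be verified from the spectrum, or directly from the vector fields. For an $n$-tuple $I=(Y_1,\dots,Y_n)$ of iterated commutators of $X_1,\dots,X_m$, let $|I|$ be the sum of their lengths. We use the truncated Nagel--Stein--Wainger polynomial
\begin{equation}\label{V}
V(x,r):=\sum_{|I|\le\tn}|\det(Y_1,\dots,Y_n)(x)|\,r^{|I|},\qquad x\in\overline\Omega,\ r>0 .
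\end{equation}
Since $q>\tn$, for each $t>0$ the equation $V(x,r)=tr^q$ has a unique root $r=\rho_t(x)>0$. Set
\begin{equation}\label{N}
\NN(t):=\int_\Omega\frac{dx}{V(x,\rho_t(x))}.
\end{equation}

\begin{theorem}\label{T2}
Assume $(h1)$--$(h3)$. Then $(B)$ holds, and hence so does the conclusion of Theorem \ref{T1}, in each of the following cases.
\begin{enumerate}
\item[(i)] The bound $(L)$ holds and
\[
\frac{2p}{\vartheta(p-2)}-\frac{\tn}{\vartheta}+1>\frac{\mu}{\mu-s}.\leqno(B1)
\]
\item[(ii)] The function \eqref{N} satisfies
\[
\liminf_{t\to\infty}\,t^{-1}\NN(t)^{\frac{s}{\mu-s}}=0.\leqno(B2)
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Put $\varkappa=\frac{\mu}{\mu-s}$. The three conditions on the exponents read
\[
(A1):\ q>\tn+\vartheta\varkappa,\qquad (A2):\ q>\tn\varkappa,\qquad (B1):\ q>\tn+\vartheta(\varkappa-1).
\]
The last threshold is smaller than the first by $\vartheta$, and smaller than the second by $(\tn-\vartheta)(\varkappa-1)$. Thus $(B1)$ is strictly weaker than both whenever $\vartheta<\tn$ and $s>0$. Moreover, $(A2)$ implies $(B)$ without $(L)$, by Lemma \ref{L-e} below. Hence Theorem \ref{T1} contains both main theorems of \cite{CCLL2}. It needs no sign condition and allows linear terms of any size at the origin. Example \ref{Ex2} shows that $(B2)$ can go further than $(B1)$.
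\end{remark}

The next theorem shows that our estimate of the min-max values cannot be improved when $\mu=p$. The values $c_k$ are the sign-changing min-max values of $E$ over odd maps of $\R^k$, defined in \eqref{ck}.

\begin{theorem}\label{T3}
Assume $(h1)$ and $(h2)$ with $\mu=p$. There are an integer $N$ and a constant $C$ such that
\[
c_k\le Cke_k\qquad\text{and}\qquad ke_k\le Cc_{Nk}\qquad\text{for all large }k .
\]
\end{theorem}

Thus, for $\mu=p$, condition $(B)$ is equivalent to $\limsup_k k^{-\mu/(\mu-s)}c_k=+\infty$, which is the growth that the perturbation method requires. We do not claim that $(B)$ is necessary for the existence of solutions. In particular, for the Laplacian it reduces to \eqref{BL}.

When $H$ has the same order of growth at all points, $\mu$ can be replaced by $p$.

\begin{theorem}\label{T4}
Assume $(h1)$--$(h3)$, and suppose that $H(x,\xi)\le CH(y,\xi)$ for all $x,y\in\Omega$ and all $|\xi|\ge R_0$, with some constants $C,R_0$. If $e_k\ge ck^\gamma$ for all $k$, with $c>0$ and $\gamma>\frac{s}{p-s}$, then the conclusion of Theorem \ref{T1} holds. In particular, $\mu$ may then be replaced by $p$ in $(B1)$ and in $(A2)$.
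\end{theorem}

\begin{remark}
Theorem \ref{T4} applies to the standard example with $f$ independent of $x$. For the Laplacian it gives the range $p<\frac{2(n-s)}{n-2}$, which is larger than \eqref{BL} if $\mu<p$ and $s>0$.
\end{remark}

Let us describe the proof and its sources. A bump carried by the subunit ball $B(x,\rho_t(x))$ has energy of order $t$. We cover $\Omega$ by such balls at the levels $t,2t,4t,\dots$, expand a function in differences of averages, and control the coefficients by thresholding and the Borsuk--Ulam theorem. Continuous thresholding of multiscale coefficients is borrowed from the theory of nonlinear widths, see DeVore--Kyriazis--Leviatan--Tikhomirov \cite{DKLT}. The radius $\rho_t$ is analogous to the critical radius of a Schr\"odinger operator \cite{Sh}, and our treatment of rough boundaries is in the spirit of Molchanov's criterion \cite{MS}. The variational part rests on Rabinowitz's half-space extension \cite{Ra82} and on neighborhoods of the cones of one-signed functions, as in \cite{BLW,RTZ,CCLL2}. Under $(h1)$ these neighborhoods need not be invariant under the gradient flow, and we let their width depend on the energy.

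Section \ref{S2} collects the facts we need on H\"ormander vector fields and on $E$. In Section \ref{S3} we bound $c_{k+1}-c_k$ in the absence of sign-changing solutions of high energy. Section \ref{S4} contains the lower bounds for $c_k$ and $e_k$. The theorems are proved in Section \ref{S5}, and two examples are worked out in Section \ref{S6}.

\textbf{\emph{Notations.}} The letters $c,C$ stand for positive constants that may change from line to line, and $a\approx b$ means $ca\le b\le Ca$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $|\cdot|_r$ for the $\ell^r$ norm of a vector, $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$.

\section{Preliminaries}\label{S2}

\subsection{Subunit balls and Sobolev spaces}

Let $\nu_j(x)$ be the dimension of the span at $x$ of the commutators of length at most $j$, and let $\nu_0=0$. The generalized M\'etivier index is
\[
\tn=\max_{x\in\overline\Omega}\nu(x),\qquad \nu(x)=\sum_{j\ge1}j\,(\nu_j(x)-\nu_{j-1}(x)).
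\]
We use $\tn$ only as an upper bound for $\nu(x)$. Hence everything below also applies, with the same $\tn$, to any non-empty open subset of $\Omega$.

Let $d$ be the subunit (Carnot--Carath\'eodory) metric, which induces the Euclidean topology, and let $B(x,r)$ be its open balls. For $B=B(x,r)$ we put $KB=B(x,Kr)$ and $u_B=|B|^{-1}\int_Bu\,dx$.

The space $\HH:=H^1_{X,0}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ for the norm $\|u\|_2+\|Xu\|_2$. Its elements are extended by zero outside $\Omega$.

\begin{proposition}[{\cite[Theorems 1.1 and 1.6, Proposition 2.9]{CCL2}}]\label{P-sob}
We have $\|u\|_r\le C\|Xu\|_2$ for $u\in\HH$ and $1\le r\le2^*_{\tn}$, and the embedding $\HH\hookrightarrow L^r(\Omega)$ is compact for $r<2^*_{\tn}$. If $u\in\HH$, then $u^\pm\in\HH$ and $Xu^\pm=\mathbf 1_{\{\pm u>0\}}Xu$.
\end{proposition}

We equip $\HH$ with the norm $\|u\|:=\|Xu\|_2$ and denote its unit sphere by $S$. Proposition \ref{P-sob} shows that $Xu=0$ a.e. on $\{u=0\}$. Consequently, $uv=0$ a.e. implies that $u$ and $v$ are orthogonal in $\HH$. The maps $u\mapsto u^\pm$ are continuous on $\HH$. This follows by dominated convergence, along a.e. convergent subsequences, from
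\[
Xu_j^+-Xu^+=\mathbf 1_{\{u_j>0\}}(Xu_j-Xu)+(\mathbf 1_{\{u_j>0\}}-\mathbf 1_{\{u>0\}})Xu .
\]

\begin{proposition}\label{P-geo}
There are $r_0\in(0,1]$ and $C_P>0$ such that the following statements hold, uniformly for $B=B(x,r)$ with $x\in\overline\Omega$ and $0<r\le r_0$.
\begin{enumerate}
\item[(a)] $|B|\approx V(x,r)\ge cr^{\tn}$, and $V(x,Kr)\le K^{\tn}V(x,r)$ for $K\ge1$.
\item[(b)] $\int_B|u-u_B|^2dx\le C_Pr^2\int_B|Xu|^2dx$ for all $u\in\HH$.
\item[(c)] There is a function $0\le\chi_B\le1$, equal to $1$ on $B$ and supported in $2B$, such that $|X\chi_B|\le C/r$ and $\chi_Bu\in\HH$ for every $u\in C_0^\infty(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 1]{NSW}, $|B|$ is comparable to the sum in \eqref{V} taken over all $n$-tuples of commutators of length at most $\tn$. At each $x\in\overline\Omega$, a basis adapted to the flag of commutators has $|I|=\nu(x)\le\tn$. By compactness, $\sum_{|I|\le\tn}|\det(Y_1,\dots,Y_n)|\ge c$ on $\overline\Omega$. Hence $V(x,r)\ge cr^{\tn}$ for $r\le1$, and the terms with $|I|>\tn$ are bounded by $CV(x,r)$. This proves (a), its last inequality being obvious.

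Part (b) is Jerison's inequality \cite{Je}, extended to $\HH$ by density. For (c), take $\chi_B=\min\{1,(3-2d(x,\cdot)/r)^+\}$. By \cite{FSS,GN}, the $X$-derivatives of a $d$-Lipschitz function are bounded by a multiple of its Lipschitz constant, and a function $v$ with compact support in $\Omega$ and $v,Xv\in L^2$ belongs to $\HH$.
\end{proof}

\subsection{The energy functional}

By $(h1)$ and Proposition \ref{P-sob}, $E$ is of class $C^1$ and is bounded on bounded sets. By $(h2)$, $E(u)\to-\infty$ as $\|u\|\to\infty$ in any finite-dimensional subspace. Also, $E(u)=E(u^+)+E(u^-)$.

By $(h2)$ we have $\xi h(x,\xi)>0$ for large $|\xi|$. Together with $(h1)$, this gives $\Lambda\ge0$ such that
\begin{equation}\label{shift}
\xi\,(h(x,\xi)+\Lambda\xi)\ge0\qquad\text{for all }(x,\xi).
\end{equation}
Let $(u,v)_*=\int_\Omega(Xu\cdot Xv+\Lambda uv)\,dx$. The associated norm $\|\cdot\|_*$ is equivalent to $\|\cdot\|$. The gradient of $E$ for this inner product is $\nabla E(u)=u-A(u)$, where
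\[
(A(u),v)_*=\int_\Omega(h(x,u)+\Lambda u)v\,dx\qquad\forall v\in\HH .
\]
The map $A$ is continuous and compact, and $\theta E(u)-E'(u)u\ge(\frac\theta2-1)\|u\|^2-C$. Therefore $E$ satisfies the Palais--Smale condition.

We shall need a strong maximum principle. Its proof is the usual logarithmic estimate (cf. \cite{BP}).

\begin{lemma}\label{L-max}
Let $\Omega$ be connected. If $u\ne0$ is a critical point of $E$ with $u\ge0$ (resp. $u\le0$), then $u>0$ (resp. $u<0$) a.e. in $\Omega$.
\end{lemma}

\begin{proof}
We treat $u\ge0$. Let $w_\varepsilon=\ln(1+u/\varepsilon)\in\HH$ and $\varphi\in C_0^\infty(\Omega)$. Testing the equation with $\varphi^2/(u+\varepsilon)$ and using \eqref{shift}, we get
\[
\int_\Omega\varphi^2|Xw_\varepsilon|^2dx\le2\int_\Omega\varphi\,X\varphi\cdot Xw_\varepsilon\,dx+\Lambda\int_\Omega\varphi^2dx .
\]
So $Xw_\varepsilon$ is bounded in $L^2_{\rm loc}(\Omega)$ as $\varepsilon\to0$. Suppose $u$ vanishes on a subset of positive measure of a small ball $B\subset\subset\Omega$. Then Proposition \ref{P-geo}(b) bounds $w_\varepsilon$ in $L^2(B)$, which forces $u=0$ a.e. in $B$. Thus each point of $\Omega$ has a neighborhood on which either $u=0$ a.e. or $u>0$ a.e. The claim follows by connectedness.
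\end{proof}

\section{Perturbation from symmetry without sign conditions}\label{S3}

\subsection{A deformation lemma near the cones}

Let $P^\pm=\{u\in\HH:\pm u\ge0\}$ and $\PP=P^+\cup P^-$. A function is sign-changing if it lies outside $\PP$. We denote by $d_\pm(u)$ the distance from $u$ to $P^\pm$ in the norm $\|\cdot\|_*$, and put $d_0=\min\{d_+,d_-\}$. The functions $d_\pm$ are convex and $1$-Lipschitz. Since $|u^\mp|\le|u-v|$ for every $v\in P^\pm$, we have
\begin{equation}\label{parts}
\|u^\mp\|_p\le Cd_\pm(u).
\end{equation}

\begin{lemma}\label{L-cone}
There is $C_*>0$ such that, for all $u\in\HH$,
\[
d_\pm(A(u))\le C_*\left(|\{\pm u<0\}|^{\frac1q}+d_\pm(u)^{p-2}\right)d_\pm(u).
\]
\end{lemma}

\begin{proof}
Let $w=A(u)$. By \eqref{shift} and $(h1)$,
\[
\|w^-\|_*^2=(w,w^-)_*\le C\int_\Omega(|u^-|+|u^-|^{p-1})|w^-|\,dx\le C\left(\|u^-\|_2+\|u^-\|_p^{p-1}\right)\|w^-\|_* .
\]
Now use $d_+(w)\le\|w^-\|_*$, H\"older's inequality $\|u^-\|_2\le|\{u<0\}|^{1/q}\|u^-\|_p$, and \eqref{parts}. The estimate for $d_-$ is proved in the same way.
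\end{proof}

\begin{lemma}[Deformation lemma]\label{L-def}
Let $\Omega$ be connected, $a\ge1$ and $b>a+1$. Suppose that $Z:=\{a\le E\le b\}$ contains no sign-changing critical point. Then there is a continuous map $\eta:\{E<b\}\to\HH$ such that
\begin{enumerate}
\item[(i)] $\eta(u)=u$ if $E(u)\le a$ or $u\in\PP$;
\item[(ii)] each value $v$ of $\eta$ satisfies $E(v)\le a+1$ or $\min\{\|v^+\|_p,\|v^-\|_p\}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} At a critical point,
\[
E(u)=\int_\Omega\left(\tfrac12uh(x,u)-H(x,u)\right)dx\le C(\|u\|_p^2+\|u\|_p^p).
\]
By \eqref{parts}, we can therefore fix $\delta>0$ so small that:
\begin{itemize}
\item $C_*\delta^{p-2}\le\frac14$;
\item $d_\pm(u)\le\delta$ implies $\|u^\mp\|_p\le1$;
\item no critical point in $Z$ satisfies both $d_+\le\delta$ and $d_-\le\delta$.
\end{itemize}
We claim that, for some $M_0>0$,
\begin{equation}\label{key}
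d_\pm(A(u))\le\left(\tfrac12+M_0\|\nabla E(u)\|_*^2\right)d_\pm(u)\qquad\text{if }u\in Z,\ d_\pm(u)\le\delta .
\end{equation}
Let $u_j\in Z$ satisfy $d_+(u_j)\le\delta$ and $\nabla E(u_j)\to0$. A subsequence converges to a critical point $u\in Z$ with $d_+(u)\le\delta$. Then $u\in\PP$ by assumption, and $u\notin P^-$ by the choice of $\delta$. Lemma \ref{L-max} gives $u>0$ a.e., so $|\{u_j<0\}|\to0$ along this subsequence. The same argument applies to $d_-$.

Hence there is $\beta_0>0$ such that $C_*|\{\pm u<0\}|^{1/q}\le\frac14$ whenever $u\in Z$, $d_\pm(u)\le\delta$ and $\|\nabla E(u)\|_*\le\beta_0$. By Lemma \ref{L-cone}, \eqref{key} holds with $M_0=C_*|\Omega|^{1/q}\beta_0^{-2}$.

\textbf{Step 2.} Put $\delta'=\frac\delta4e^{-2M_0(b-a)}$. By the Palais--Smale condition, there is $\beta>0$ with $\|\nabla E\|_*\ge\beta$ on $Z\cap\{d_0\ge\delta'\}$. A continuous map between Banach spaces is a uniform limit of locally Lipschitz maps \cite{LY}. So we can choose a locally Lipschitz map $\tilde A$ with
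\[
\|\tilde A(u)-A(u)\|_*\le\tfrac12\min\{\delta',\beta\}\qquad\forall u\in\HH .
\]
Let $\zeta:\HH\to[0,1]$ be locally Lipschitz, with $\zeta=0$ on $\{E\le a\}\cup\{d_0\le\delta'\}$ and $\zeta=1$ on $\{E\ge a+1\}\cap\{d_0\ge2\delta'\}$. The equation
\[
\dot u=\varrho(u)(\tilde A(u)-u),\qquad \varrho(u):=\frac{\zeta(u)}{1+\|\tilde A(u)-u\|_*},
\]
has a bounded, locally Lipschitz right-hand side, so it generates a global continuous flow. Consider an orbit $u(\tau)$ starting in $\{E<b\}$. As long as it lies in this set, the choice of $\tilde A$ gives
\begin{equation}\label{decay}
\frac{d}{d\tau}E(u)\le-\frac12\varrho(u)\|\nabla E(u)\|_*^2 .
\end{equation}
Hence it stays there for all $\tau\ge0$. Points of $\{E\le a\}\cup\PP$ are stationary. In particular, an orbit starting in $\{a<E<b\}$ remains in $Z$.

\textbf{Step 3.} Consider an orbit in $Z$. As $\varepsilon\to0^+$,
\[
u(\tau+\varepsilon)=(1-\varepsilon\varrho)u(\tau)+\varepsilon\varrho\,\tilde A(u(\tau))+o(\varepsilon).
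\]
By convexity, the upper right derivative satisfies $D^+d_\pm(u)\le\varrho(u)\big(d_\pm(\tilde A(u))-d_\pm(u)\big)$. Where $\varrho(u)>0$ we have $d_\pm(u)>\delta'$, and so $d_\pm(\tilde A(u))\le d_\pm(A(u))+\frac12d_\pm(u)$. Thus \eqref{key} and \eqref{decay} give
\[
D^+d_\pm(u)\le M_0\varrho(u)\|\nabla E(u)\|_*^2\,d_\pm(u)\le-2M_0\,d_\pm(u)\frac{d}{d\tau}E(u)\qquad\text{while }d_\pm(u)\le\delta .
\]
In other words, $e^{2M_0E(u)}d_\pm(u)$ is non-increasing while $d_\pm(u)\le\delta$. Since $2\delta'e^{2M_0(b-a)}=\delta/2$, an orbit which meets $\{d_\pm\le2\delta'\}$ stays in $\{d_\pm\le\delta/2\}$ from then on.

If instead $d_0(u)>2\delta'$ and $E(u)>a+1$ on $[0,T]$, then $\zeta=1$ on this piece of the orbit. By \eqref{decay}, $\frac{d}{d\tau}E(u)\le-\beta^2/(2+3\beta)$ there. This is impossible for $T=(b-a)(2+3\beta)\beta^{-2}$. The time-$T$ map of the flow therefore satisfies (i) and (ii).
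\end{proof}

\subsection{Control of the asymmetry}

Write $Y(u)=\int_\Omega H(x,u)\,dx$, and define the non-decreasing function
\[
\omega(a):=\sup\{|E(u)-E(-u)|:\ Y(u)\le a\},\qquad a\ge0 .
\]
By $(h2)$, $(h3)$ and H\"older's inequality,
\begin{equation}\label{omega}
\omega(a)\le C(1+a)^{\frac s\mu}.
\end{equation}
The following lemma takes the place of the truncated functional of \cite{Ra82,CCLL2}.

\begin{lemma}\label{L-dil}
There is $M>0$ with the following property. For each $a\ge1$ there is an odd continuous map $D_a:\HH\to\HH$, equal to $2\,\mathrm{id}$ outside a bounded set, such that $D_a(u)\in\{\tau u:1\le\tau\le2\}$ for all $u$, and
\[
\min\{E(u),E(-u)\}\le a\quad\Longrightarrow\quad E(D_a(u))\le a+\omega(Ma).
\]
\end{lemma}

\begin{proof}
Let $\min\{E(u),E(-u)\}\le a$ and $\alpha=\frac12\|u\|^2$. Either $Y(u)\le\alpha$ or $E(u)<0$. In both cases
\begin{equation}\label{Ealpha}
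E(u)\le a+\omega(\alpha).
\end{equation}
By $(h2)$, there is $C_0>0$, independent of $u$, such that $\tau\mapsto\tau^{-\theta}(Y(\tau u)-C_0)$ is non-decreasing. Thus
\begin{equation}\label{ray}
E(\tau u)\le\tau^2\alpha-\tau^\theta(Y(u)-C_0)-C_0\qquad(\tau\ge1),
\end{equation}
with equality at $\tau=1$. By \eqref{omega} and \eqref{Ealpha}, we can fix $M$, independent of $a$, such that $\alpha\ge Ma/2$ implies
\[
Y(u)-C_0\ge\alpha-a-\omega(\alpha)-C_0\ge\max\{2/\theta,\,2^{2-\theta}\}\,\alpha .
\]
For such $u$, the right-hand side of \eqref{ray} is non-increasing for $\tau\ge1$ and negative at $\tau=2$. Hence $E(\tau u)\le E(u)$ for $\tau\ge1$, and $E(2u)<0$.

Now let $D_a(u)=\tau(\frac12\|u\|^2)u$, where $\tau(\cdot)$ is continuous with values in $[1,2]$, equals $1$ on $[0,Ma/2]$ and equals $2$ on $[Ma,\infty)$. If $\alpha\le Ma$, then $E(D_a(u))\le E(u)\le a+\omega(Ma)$. Otherwise $E(D_a(u))<0$.
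\end{proof}

\subsection{The sign-changing min-max values}

For $k\ge2$, let $\Gamma_k$ be the set of odd continuous maps $\phi:\R^k\to\HH$ that agree with some injective linear map outside a bounded set. We define
\begin{equation}\label{ck}
c_k:=\inf_{\phi\in\Gamma_k}\ \sup_{u\in\phi(\R^k)\setminus\PP}E(u).
\end{equation}

\begin{lemma}[Intersection lemma]\label{L-int}
Let $\phi\in\Gamma_k$, let $R>0$, and let $\Psi:S\to\R^{j}$ be odd and continuous, where $0\le j\le k-2$. Then there is $u\in\phi(\R^k)\setminus\PP$ with $\|u\|=R$ and $\Psi(u/R)=0$.
\end{lemma}

\begin{proof}
The set $O=\{z:\|\phi(z)\|<R\}$ is a bounded symmetric open neighborhood of $0$ in $\R^k$, and $\|\phi\|=R$ on $\partial O$. By the Borsuk--Ulam theorem, the odd map $z\mapsto\big(\Psi(\phi(z)/R),\int_\Omega\phi(z)\,dx\big)\in\R^{j+1}$ has a zero on $\partial O$. A non-zero function with zero mean changes sign.
\end{proof}

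Letting $R\to0$, we see that $c_k\ge0$. Since $E\circ\phi\to-\infty$ at infinity, $c_k$ is finite. Restriction of maps gives $c_k\le c_{k+1}$.

\begin{proposition}\label{P-step}
Let $\Omega$ be connected, and suppose that $E$ has no sign-changing critical point in $\{E\ge a_0\}$ for some $a_0\ge1$. Then, with $C$ independent of $k$,
\begin{equation}\label{step}
c_{k+1}\le c_k+\omega\big(M(c_k+2)\big)+C\qquad\text{whenever }c_k\ge a_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $a=c_k+1$. Choose $\phi\in\Gamma_k$ with $\phi(\R^k)\subset\{E\le a\}\cup\PP$, and let $\ell$ be the linear map with which $\phi$ agrees near infinity.

\textbf{Step 1.} Extend $\ell$ to an injective linear map $\tilde\ell:\R^{k+1}\to\HH$, and put
\[
\psi_0(z,\tau)=\tilde\ell(z,\tau)+(1-\tau)^+(\phi(z)-\ell(z)),\qquad z\in\R^k,\ \tau\ge0 .
\]
Then $\psi_0(\cdot,0)=\phi$, and $\psi_0=\tilde\ell$ outside a bounded set. Choose $b>\max\{a+1,\sup E\circ\psi_0\}$, and let $\eta$ be given by Lemma \ref{L-def}. The map $\eta\circ\psi_0$ still equals $\phi$ for $\tau=0$ and $\tilde\ell$ near infinity. So its odd extension $\psi_1$ belongs to $\Gamma_{k+1}$. Each value $u$ of $\psi_1$ satisfies
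\[
\min\{E(u),E(-u)\}\le a+1\qquad\text{or}\qquad\min\{\|u^+\|_p,\|u^-\|_p\}\le1 .
\]

\textbf{Step 2.} Let $\psi_2=D_{a+1}\circ\psi_1\in\Gamma_{k+1}$ and $a'=a+1+\omega(M(a+1))$. By Lemma \ref{L-dil}, each value $u$ of $\psi_2$ satisfies
\begin{equation}\label{alt}
E(u)\le a'\qquad\text{or}\qquad\min\{\|u^+\|_p,\|u^-\|_p\}\le2 .
\end{equation}

\textbf{Step 3.} Let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Let $\varphi:\R^{k+1}\to[0,1]$ be even, continuous and compactly supported, with $\varphi=1$ on the bounded set $\{E\circ\psi_2\ge0\}$. Define
\[
\psi_3(y)=u-\varphi(y)\left(\chi(\|u^+\|_p)u^++\chi(\|u^-\|_p)u^-\right),\qquad u=\psi_2(y).
\]
Since $(-u)^\pm=-u^\mp$, we have $\psi_3\in\Gamma_{k+1}$. In passing from $u$ to $\psi_3(y)$, each of $u^\pm$ is multiplied by a number in $[0,1]$, and this number is $1$ unless $\|u^\pm\|_p\le3$. The quadratic part of $E$ does not increase, and $Y$ is bounded on $\{\|v\|_p\le3\}$. Hence $E(\psi_3(y))\le E(u)+C$.

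If $E(u)>a'$, then $\varphi(y)=1$, and \eqref{alt} shows that $\psi_3(y)\in\PP$. Therefore $c_{k+1}\le a'+C$, which is \eqref{step}.
\end{proof}

\section{Estimates on min-max values and partition energies}\label{S4}

\subsection{Coverings by balls of equal energy}

The function $r\mapsto r^{-q}V(x,r)$ decreases strictly from $+\infty$ to $0$. Hence $\rho_t$ is continuous on $\overline\Omega$, and $\rho_t\to0$ uniformly as $t\to\infty$. In particular $\NN(t)\to\infty$. In this section $t\ge t_0$, where $t_0$ is so large that all balls that occur have radius at most $r_0$. No constant depends on $t$.

By Proposition \ref{P-geo}(a), a ball $B=B(x,r)$ with $r=\rho_t(x)$ satisfies
\begin{equation}\label{scale}
|B|\approx tr^q,\qquad\text{that is,}\qquad r^2|B|^{\frac2p-1}\approx t^{-\frac2q}.
\end{equation}
Cover $\overline\Omega$ by finitely many balls $B(x,\rho_t(x)/3)$ with $x\in\overline\Omega$, and apply Vitali's lemma. This gives a finite family $\BB_t$ of balls $B=B(x_B,r_B)$, with $x_B\in\overline\Omega$ and $r_B=\rho_t(x_B)$, which covers $\overline\Omega$ and for which the balls $\frac13B$ are pairwise disjoint.

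\begin{lemma}\label{L-cov}
For each $K\ge1$ there are $C_K>0$ and an integer $N_K$ such that the following holds for large $t$.
\begin{enumerate}
\item[(a)] If $x,y\in\overline\Omega$, $t/2\le t'\le2t$, and $B(x,K\rho_t(x))$ meets $B(y,K\rho_{t'}(y))$, then $C_K^{-1}\le\rho_t(x)/\rho_{t'}(y)\le C_K$.
\item[(b)] For each $B\in\BB_t$, at most $N_K$ balls $B'\in\BB_t\cup\BB_{2t}$ satisfy $KB'\cap KB\ne\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r=\rho_t(x)$ and $r'=\rho_{t'}(y)$. By symmetry we may assume $r\ge r'$. Then $B(x,r)\subset B(y,(2K+1)r)$, so
\[
tr^q=V(x,r)\le CV(y,r)\le C(r/r')^{\tn}V(y,r')=C(r/r')^{\tn}\,t'(r')^q .
\]
Since $q>\tn$, the ratio $r/r'$ is bounded.

(b) By (a) and \eqref{scale}, all these balls $B'$ lie in a fixed dilate $CB$ and satisfy $|\frac13B'|\ge c|CB|$. Within each of the two families, the balls $\frac13B'$ are disjoint.
\end{proof}

\begin{definition}
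A ball $B\in\BB_t$ is \emph{thin} if
\begin{equation}\label{thin}
|B|\,|u_B|^2\le2C_Pr_B^2\int_{2B}|Xu|^2dx\qquad\forall u\in\HH ,
\end{equation}
and \emph{thick} otherwise. We denote by $\Theta(t)$ the number of thick balls in $\BB_t$.
\end{definition}

\begin{lemma}\label{L-thick}
We have $\Theta(t)\le C\NN(t)$. Moreover, there is $C_1>0$ such that $\Theta(t)<N_2k$ whenever $e_k>C_1t$.
\end{lemma}

\begin{proof}
If $|B\cap\Omega|\le\frac12|B|$, then $\frac12|B||u_B|^2\le\int_{B\setminus\Omega}|u-u_B|^2dx$, and $B$ is thin by Proposition \ref{P-geo}(b). Hence a thick ball satisfies $|B\cap\Omega|>\frac12|B|$. By Lemma \ref{L-cov}(a) and \eqref{scale}, $V(x,\rho_t(x))=t\rho_t(x)^q\le C|B|$ for $x\in B\cap\Omega$. So each thick ball contributes at least $c$ to the integral \eqref{N}. The first claim now follows from Lemma \ref{L-cov}(b).

Let $B$ be thick. By density, some $u\in C_0^\infty(\Omega)$ violates \eqref{thin}. We normalize it by $u_B=1$, so that $\int_{2B}|Xu|^2dx\le Cr_B^{-2}|B|$. The Poincar\'e inequality on $2B$ gives $\int_{2B}|u-u_{2B}|^2dx\le C|B|$. Hence $|u_{2B}-1|\le C$ and $\int_{2B}u^2dx\le C|B|$. The function $v_B=\chi_Bu\in\HH$ is supported in $2B$ and satisfies
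\[
\|v_B\|^2\le Cr_B^{-2}|B|,\qquad \|v_B\|_p\ge|B|^{\frac1p}.
\]
By \eqref{scale}, $(\|v_B\|/\|v_B\|_p)^q\le Cr_B^{-q}|B|\le C_1t$. If $\Theta(t)\ge N_2k$, then Lemma \ref{L-cov}(b) lets us select successively $k$ thick balls with disjoint doubles. This gives $e_k\le C_1t$.
\end{proof}

\subsection{A nonlinear width estimate}

\begin{lemma}\label{L-thr}
Let $T:\HH\to\R^J$ be linear, with $|Tu|_2\le\alpha\|u\|$ for some $\alpha>0$, and let $l\ge1$ be an integer. There is an odd continuous map $\Psi:S\to\R^{l-1}$ such that $|Tu|_p\le\alpha l^{-1/q}$ whenever $\Psi(u)=0$.
\end{lemma}

\begin{proof}
For $u\in S$, put
\[
y_i(u)=\operatorname{sgn}((Tu)_i)\left(|(Tu)_i|-\alpha l^{-\frac12}\right)^+,\qquad
\Psi_j(u)=\sum_{i=1}^Ji^{\,j-1}y_i(u)\quad(1\le j\le l-1).
\]
These functions are odd and continuous. Since $|Tu|_2\le\alpha$, at most $l-1$ of the $y_i(u)$ are non-zero. Vandermonde determinants with distinct nodes do not vanish, so $\Psi(u)=0$ forces $y_i(u)=0$ for all $i$. (For $l=1$ this holds for every $u\in S$.) Then $|Tu|_\infty\le\alpha l^{-1/2}$, and $|Tu|_p\le|Tu|_\infty^{1-2/p}|Tu|_2^{2/p}\le\alpha l^{-1/q}$.
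\end{proof}

\begin{proposition}\label{P-width}
Let $t\ge t_0$, and let $l\ge\max\{1,\Theta(t)\}$ be an integer. There is an odd continuous map $\Psi:S\to\R^{6l}$ such that
\begin{equation}\label{width}
\Psi(u)=0\quad\Longrightarrow\quad\|u\|_p\le C(lt)^{-\frac1q},
\end{equation}
where $C$ is independent of $t$ and $l$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For each $t$, choose a measurable partition $\{Q_B\}_{B\in\BB_t}$ of $\Omega$ with $Q_B\subset B$, and set
\[
\Pi_tu=\sum_{B\in\BB_t}u_B\mathbf 1_{Q_B}.
\]
By Proposition \ref{P-geo}(b) and Lemma \ref{L-cov}(b), $\|u-\Pi_tu\|_2\le C(\sup\rho_t)\|u\|$, which tends to $0$ as $t\to\infty$. Fatou's lemma then gives
\begin{equation}\label{tele}
\|u\|_p\le\|\Pi_tu\|_p+\sum_{j\ge0}\|\Pi_{2^{j+1}t}u-\Pi_{2^jt}u\|_p .
\end{equation}

\textbf{Step 2.} Let $T_tu$ be the vector with entries $|Q_B\cap Q_{B'}|^{1/p}(u_{B'}-u_B)$, indexed by the pairs $(B,B')\in\BB_t\times\BB_{2t}$ with $B\cap B'\ne\varnothing$. Then
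\[
\|\Pi_{2t}u-\Pi_tu\|_p=|T_tu|_p .
\]
By Lemma \ref{L-cov}(a) and \eqref{scale}, there is a fixed $K\ge2$ such that $B'\subset KB$ and $|B'|\approx|B|$ for all these pairs. The Poincar\'e inequality on $KB$ and \eqref{scale} give
\[
|B|^{\frac2p}|u_{B'}-u_B|^2\le C|B|^{\frac2p-1}\int_{KB}|u-u_{KB}|^2dx\le Ct^{-\frac2q}\int_{KB}|Xu|^2dx .
\]
By Lemma \ref{L-cov}(b), each $B$ occurs in a bounded number of pairs, and the balls $KB$ have bounded overlap. Summing, we obtain
\begin{equation}\label{Tt}
|T_tu|_2\le Ct^{-\frac1q}\|u\| .
\end{equation}
Next, let $T'u$ be the vector with entries $|Q_B|^{1/p}u_B$, indexed by the thin balls $B\in\BB_t$. In the same way, \eqref{thin} and \eqref{scale} give $|T'u|_2\le Ct^{-1/q}\|u\|$. If $u_B=0$ for every thick $B\in\BB_t$, then $\|\Pi_tu\|_p=|T'u|_p$.

\textbf{Step 3.} Put $l_j=\lceil2^{-j/2}l\rceil$. The components of $\Psi$ are:
\begin{itemize}
\item the averages $u_B$ over the thick balls of $\BB_t$;
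\item the map of Lemma \ref{L-thr} for $T'$ and $l$;
\item for each $j\ge0$, the map of Lemma \ref{L-thr} for $T_{2^jt}$ and $l_j$.
\end{itemize}
Since $l_j=1$ for large $j$, there are finitely many components. Their number is at most
\[
l+(l-1)+\sum_{j\ge0}(l_j-1)\le2l+\frac{l}{1-2^{-1/2}}<6l ,
\]
and we complete them by zeros. If $\Psi(u)=0$, then \eqref{tele}, Step 2 and Lemma \ref{L-thr} yield
\[
\|u\|_p\le C(lt)^{-\frac1q}+C\sum_{j\ge0}(2^jt\,l_j)^{-\frac1q}\le C(lt)^{-\frac1q}\Big(1+\sum_{j\ge0}2^{-\frac{j}{2q}}\Big).\qedhere
\]
\end{proof}

\subsection{Lower bounds for $e_k$ and $c_k$}

\begin{lemma}\label{L-e}
For all $k\ge1$,
\begin{equation}\label{e-low}
e_k\ge c\lambda_k^{\frac{q-\tn}{2}}\qquad\text{and}\qquad ck^{\frac q{\tn}-1}\le e_k\le Ck^{\frac qn-1}.
\end{equation}
Moreover, there is $C_2>0$ such that
\begin{equation}\label{e-N}
e_k\ge ct\qquad\text{for all large }t\text{ and all }k\ge C_2\NN(t).
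\end{equation}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ be admissible in \eqref{ek}. They are orthogonal both in $L^2(\Omega)$ and in $\HH$. By the min-max principle, $\|v_i\|^2\ge\lambda_k\|v_i\|_2^2$ for some $i$. For this $i$,
\[
\|v_i\|_p\le\|v_i\|_2^{1-\frac{\tn}q}\|v_i\|_{2^*_{\tn}}^{\frac{\tn}q}\le C\lambda_k^{-\frac{q-\tn}{2q}}\|v_i\| .
\]
Also, $|\{v_j\ne0\}|\le|\Omega|/k$ for some $j$. The H\"older and Sobolev inequalities then give $\|v_j\|_p\le Ck^{\frac1q-\frac1{\tn}}\|v_j\|$. This proves the two lower bounds in \eqref{e-low}. For the upper bound, place rescaled copies of a fixed test function in $k$ disjoint Euclidean balls of radius $r\approx k^{-1/n}$ in $\Omega$. Since $|Xv|\le C|\nabla v|$, each copy satisfies $(\|v\|/\|v\|_p)^q\le Cr^{n-q}$.

To prove \eqref{e-N}, let $l=\max\{1,\Theta(t)\}$ and $k=6l+1$. Take admissible $v_1,\dots,v_k$ with $\|v_i\|_p=1$ and $\|v_i\|^q\le2e_k$. For $u=\sum_iz_iv_i$ we have
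\[
\|u\|\le(2e_k)^{\frac1q}|z|_2\le(2ke_k)^{\frac1q}|z|_p=(2ke_k)^{\frac1q}\|u\|_p .
\]
By the Borsuk--Ulam theorem, the map $\Psi$ of Proposition \ref{P-width} vanishes at some such $u\in S$. Hence $ke_k\ge clt$, and so $e_k\ge ct$. Now \eqref{e-N} follows from Lemma \ref{L-thick}, since $e_k$ is non-decreasing in $k$ and $\NN(t)\to\infty$.
\end{proof}

\begin{proposition}\label{P-low}
There are integers $N,k_1$ and a constant $c>0$, depending only on $X$, $\Omega$ and $p$, with the following property. If $H(x,\xi)\le\alpha+\beta|\xi|^p$ on $\Omega\times\R$ for some $\alpha,\beta>0$, then
\begin{equation}\label{c-low}
c_{Nk}\ge c\,\beta^{-\frac2{p-2}}\,ke_k-\alpha|\Omega|\qquad\forall k\ge k_1 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e-low}, $t:=e_k/(2C_1)\ge t_0$ for all large $k$. By Lemma \ref{L-thick}, Proposition \ref{P-width} applies with $l=N_2k$. Let $N=6N_2+2$, $\phi\in\Gamma_{Nk}$ and $R>0$. Lemma \ref{L-int} gives $u\in\phi(\R^{Nk})\setminus\PP$ with $\|u\|=R$ and $\|u\|_p\le C(ke_k)^{-1/q}R$. Since $p/q=(p-2)/2$,
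\[
E(u)\ge\frac{R^2}2-C\beta(ke_k)^{-\frac{p-2}2}R^p-\alpha|\Omega| .
\]
Take $R^2=\varepsilon\beta^{-2/(p-2)}ke_k$, where $C\varepsilon^{(p-2)/2}=\frac14$. Then $E(u)\ge R^2/4-\alpha|\Omega|$, which proves \eqref{c-low}.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}\label{S5}

In Theorems \ref{T1} and \ref{T4} we may assume that $\Omega$ is connected. Indeed, replacing $\Omega$ by one of its components can only increase $e_k$. Moreover, since $h(x,0)=0$, a weak solution on a component extends by zero to a weak solution on $\Omega$ with the same energy.

Since $E$ is bounded on bounded sets, it suffices to show that the energies of sign-changing critical points are not bounded above. Note also that $c_k\to+\infty$, by Proposition \ref{P-low}.

\subsection{Proof of Theorem \ref{T1}}

Suppose that there is no sign-changing critical point above some level. By Proposition \ref{P-step} and \eqref{omega},
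\[
c_{k+1}\le c_k+Cc_k^{\frac s\mu}\qquad\text{for all large }k .
\]
The concavity of $\xi\mapsto\xi^{1-s/\mu}$ gives $c_{k+1}^{1-s/\mu}\le c_k^{1-s/\mu}+C$. Hence $c_k\le Ck^{\mu/(\mu-s)}$. Together with \eqref{c-low}, this yields
\[
ke_k\le C(c_{Nk}+1)\le Ck^{\frac{\mu}{\mu-s}}\qquad\text{for all large }k .
\]
Thus $e_k\le Ck^{s/(\mu-s)}$, contradicting $(B)$.\qed

\subsection{Proof of Theorem \ref{T2}}

Under $(L)$, \eqref{e-low} gives $e_k\ge ck^\gamma$ for every $\gamma<(q-\tn)/\vartheta$. Condition $(B1)$ says that $(q-\tn)/\vartheta>s/(\mu-s)$, so $(B)$ holds.

Under $(B2)$, let $k(t)=\lceil C_2\NN(t)\rceil$, which tends to infinity with $t$. By \eqref{e-N},
\[
k(t)^{-\frac s{\mu-s}}e_{k(t)}\ge c\,t\,\NN(t)^{-\frac s{\mu-s}},
\]
and the right-hand side is unbounded as $t\to\infty$.\qed

\subsection{Proof of Theorem \ref{T3}}

Since $ke_k\to\infty$, the second inequality follows from Proposition \ref{P-low}. For the first, choose admissible $v_1,\dots,v_k$ with $\|v_i\|_p=1$ and $\|v_i\|^q\le2e_k$. The map $z\mapsto\sum_iz_iv_i$ belongs to $\Gamma_k$. By $(h2)$ with $\mu=p$,
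\[
E\Big(\sum_{i=1}^kz_iv_i\Big)\le\sum_{i=1}^k\Big(\frac12z_i^2\|v_i\|^2-c|z_i|^p\Big)+C\le C\sum_{i=1}^k\|v_i\|^q+C\le Cke_k .
\]
Hence $c_k\le Cke_k$.\qed

\subsection{Proof of Theorem \ref{T4}}

By \eqref{e-low} and $n\ge2$, we have $\frac s{p-s}<\gamma\le\frac q2-1=\frac2{p-2}$. Hence $s<2$.

Fix $x_0\in\Omega$ and let $H_0(\xi)=H(x_0,\xi)$. By $(h2)$, $(h3)$ and the assumption of the theorem, $H(x,\xi)\approx H_0(|\xi|)$ for large $|\xi|$, uniformly in $x$. By $(h2)$, $H_0(\xi)/\xi^2$ is non-decreasing for large $\xi$ and tends to infinity. The function $H_0(\xi)/\xi^p$ is positive and bounded for large $\xi$. Choosing points of $[j,\infty)$ at which it exceeds half of its supremum on $[j,\infty)$, we find arbitrarily large $U$ such that
\[
H_0(\xi)\le2H_0(U)(\xi/U)^p\qquad\forall\xi\ge U .
\]
For such $U$, put $a=H_0(U)$ and $w=a/U^2$. Then $w\le CU^{p-2}$, and $w\to\infty$ as $U\to\infty$. The constants below do not depend on $U$.

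First, $H(x,\xi)\le Ca(1+U^{-p}|\xi|^p)$ for all $(x,\xi)$. Since $(U^p/a)^{2/(p-2)}=aw^{-q/2}$, Proposition \ref{P-low} gives $c_{Nk}\ge a\,(cw^{-q/2}k^{1+\gamma}-C)$ for $k\ge k_1$. Consequently,
\begin{equation}\label{reach}
c_{Nk}>a\qquad\text{for some }k\le Cw^{\frac{q}{2(1+\gamma)}} .
\end{equation}

Second, for $|\xi|\ge U$ we have $|\xi|^s\le U^s(\xi/U)^2\le U^sH_0(|\xi|)/a$. As $H$ is bounded below, it follows that $\int_\Omega|u|^sdx\le CU^s$ whenever $Y(u)\le M(a+2)$. By $(h3)$, $\omega(M(a+2))\le CU^s$.

Suppose now that there is no sign-changing critical point above some level. By Proposition \ref{P-step}, there is $k_0$, independent of $U$, such that $c_{j+1}\le c_j+CU^s$ whenever $j\ge k_0$ and $c_j\le a$. We sum these inequalities up to the first index at which $c_j>a$. By \eqref{reach},
\[
wU^2=a\le c_{k_0}+Cw^{\frac q{2(1+\gamma)}}U^s .
\]
Hence $U^{2-s}\le Cw^{\gamma'}$, where
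\[
\gamma':=\frac q{2(1+\gamma)}-1<\frac{p-s}{p-2}-1=\frac{2-s}{p-2}.
\]
Since $1\le w\le CU^{p-2}$ and $s<2$, we have $w^{\gamma'}=o(U^{2-s})$ as $U\to\infty$. This is a contradiction. The last assertion of the theorem follows from \eqref{e-low}.\qed

\begin{remark}
Suppose that $(h1)$ is weakened to $|h|\le C(1+|\xi|^{p-1})$, which allows bounded forcing terms. Then the theorems still give solutions of unbounded energy, with no information on their sign. To see this, take the supremum in \eqref{ck} over all of $\phi(\R^k)$, which can only increase $c_k$. In the proof of Proposition \ref{P-step}, use the ordinary deformation lemma \cite{Ra86} instead of Lemma \ref{L-def}, and omit Step 3. Connectedness and \eqref{shift} are then not needed. For such nonlinearities, $(B)$ thus also replaces the conditions $(A1)$ and $(A2)$ of \cite{CCLL1}.
\end{remark}

\section{Two examples}\label{S6}

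We use the following consequence of the equation $V(x,\rho_t)=t\rho_t^q$. If $V(x,r)\ge w(x)r^Q$ for $0<r\le1$, with $Q<q$ and $w(x)>0$, then for large $t$
\begin{equation}\label{point}
\frac1{V(x,\rho_t(x))}\le t^{\frac Q{q-Q}}\,w(x)^{-\frac q{q-Q}} .
\end{equation}
As before, $\varkappa=\frac\mu{\mu-s}$.

\begin{example}
Let $X=(\partial_{x_1},\partial_{x_2}+x_1^2\partial_{x_3})$ be the Martinet system in $\R^3$, and let $0\in\Omega$. Then $\tn=5$ and $V(x,r)\approx|x_1|r^4+r^5$. Moreover, $(L)$ holds with $\vartheta=4$, see \cite[Section 6]{CCLL2}. Put $r=t^{-1/(q-5)}$. Applying \eqref{point} with $Q=4$ and $Q=5$, we find
\[
\NN(t)\le Cr^{-5}\int_\R\min\left\{1,(r/|x_1|)^{\frac q{q-4}}\right\}dx_1\le Cr^{-4}=Ct^{\frac4{q-5}} .
\]
By \eqref{e-N}, $e_k\ge ck^{(q-5)/4}$.

Conversely, fix a test function $v\ne0$ and let $v_r(x)=v(x_1/r,x_2/r,x_3/r^3)$. Then $(\|v_r\|/\|v_r\|_p)^q=Cr^{5-q}$. The fields are invariant under translations in $(x_2,x_3)$, and for small $r$ at least $cr^{-4}$ such translates of $v_r$ have disjoint supports in $\Omega$. Therefore
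\[
e_k\approx k^{\frac{q-5}4},\qquad\text{and}\qquad c_k\approx k^{\frac{q-1}4}\quad\text{for large }k\text{ if }\mu=p .
\]
The lower bounds of \cite{CCLL2} for the min-max values are of orders $(k/\ln k)^{(q-5)/4}$ and $k^{q/5}$. Both are smaller by a power of $k$, for every subcritical $p$. The resulting ranges are:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 &(A1)&(A2)&(B)\\ \hline
\text{in general}&q>4\varkappa+5&q>5\varkappa&q>4\varkappa+1\\
\mu=p,\ s=\frac9{10}p&q>45&q>50&q>41\\
\mu=p,\ s=1&p<\frac{21+\sqrt{161}}{14}=2.40\ldots&p<\frac83=2.66\ldots&p<\frac{9+\sqrt{57}}6=2.75\ldots
\end{array}
\]
The second row is the case considered in \cite[Section 6]{CCLL2}. The third corresponds to bounded perturbations $g$.
\end{example}

\begin{example}\label{Ex2}
Let $n\ge6$, $X=(\partial_{x_1},\dots,\partial_{x_{n-1}},|x|^2\partial_{x_n})$, $0\in\Omega$ and $s\ge1$. Here $\tn=n+2$, so $(A2)$ requires $q>(n+2)\varkappa$. Since $\vartheta\ge n$, condition $(A1)$ requires at least $q>n\varkappa+n+2$, and $(B1)$ at least $q>n\varkappa+2$.

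We claim that the Euclidean condition \eqref{BL}, namely $q>n\varkappa$, is already sufficient. Since $\varkappa\ge\frac p{p-1}=(\frac12+\frac1q)^{-1}$, it implies $q>2n-2\ge\frac{n^2}{n-2}$, and hence $\frac{2q}{q-n}<n$. As $V(x,r)\ge|x|^2r^n$, \eqref{point} gives
\[
\NN(t)\le t^{\frac n{q-n}}\int_\Omega|x|^{-\frac{2q}{q-n}}dx\le Ct^{\frac n{q-n}} .
\]
Finally, $q>n\varkappa$ is equivalent to $\frac n{q-n}\cdot\frac s{\mu-s}<1$, so $(B2)$ holds. For this degenerate operator we thus obtain infinitely many sign-changing solutions in the whole Bahri--Lions range of the Laplacian on $\R^n$.
\end{example}

\end{document}
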